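\documentclass[a4paper,11pt,reqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{cite}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\F}{\mathbb{F}}
\newcommand{\mA}{\mathcal{A}}
\newcommand{\mB}{\mathcal{B}}
\newcommand{\mF}{\mathcal{F}}
\DeclareMathOperator{\PG}{PG}
\DeclareMathOperator{\AG}{AG}

\title{\textbf{Strong Blocking Sets below the Linear Bound}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The probabilistic method gives strong blocking sets with respect to subspaces of a fixed dimension whose density is linear in the dimension of the ambient space. We show that for lines this is not the right order of magnitude. Composing sums of norm forms with a colouring of a small space, we construct sets of $O_\epsilon(\sqrt{k}\,q^{k-1}\ln q)$ points that span every line of $\PG(k,q)$, or meet every line of $\AG(k,q)$, for all $k\le q^{2-\epsilon}$. The same construction two-colours these spaces without monochromatic lines up to dimension $q^{2-o(1)}$. For subspaces of any fixed dimension $r$, we prove that about half of the points suffice up to dimension $q^{r+1-o(1)}$, whereas the probabilistic bound becomes trivial at dimension $q^r$.
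\end{abstract}

\section*{Introduction}

A point set in $\PG(k,q)$ is a \emph{strong blocking set with respect to $r$-spaces} if every subspace of dimension $r$ is spanned by the points of the set that it contains \cite{DGMP}. The basic problem is to find how the smallest size of such a set grows with $k$.

For hyperplanes the growth is linear. Bartoli and Borello \cite{BB} reached linear size explicitly by concatenating codes, and Alon, Bishnoi, Das and Neri \cite{ABDN} reached the optimal order $qk$. For a general codimension $s=k-r$ the order of magnitude is unknown. It lies between $rq^s$ and $srq^s$, where the upper bound is probabilistic \cite{BDGP}, and recent explicit constructions aim at matching this upper bound \cite{BT,GRSZ}. The gap is widest for lines, where it runs from $2q^{k-1}$ to about $kq^{k-1}$.

Our main result is that the probabilistic bound is too large by a power of the dimension. For all $q$ and all $k\ge2$, there is a strong blocking set with respect to lines in $\PG(k,q)$ of size
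\[
O\bigl(\sqrt{k}\,\ln k\,\ln q\cdot q^{k-1}\bigr),
\]
and the factor $\ln k$ can be removed when $k\le q^{2-\epsilon}$. The same bounds hold for sets that meet every line of $\AG(k,q)$. For $k=q$, for example, the coordinate hyperplanes cover a constant proportion of the space, while our sets have density $O(\ln q/\sqrt q)$.

The construction has an outer and an inner step, like a concatenated code. The outer step is a polynomial map to a space of very small dimension. It is almost injective on each line, although the lines have only $q^{O(\sqrt k\ln k)}$ different images. The inner step blocks these images. We obtain in this way a partition of the whole space into blocking sets, and hence an almost quadratic lower bound in $q$ for the Ramsey numbers of projective lines. For $r\ge2$ we use a different argument, based on the averaging behind the Ashikhmin--Barg condition. It extends the range of dimensions in which half of the points suffice from about $q^r$ to about $q^{r+1}$.

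We do not prove a matching lower bound. We also do not improve the bounds for hyperplanes, where the leading constant remains open.

\paragraph{Outline.} Section~\ref{sec:background} collects the definitions and the earlier bounds. The construction is given in Section~\ref{sec:construction}. In Section~\ref{sec:asymptotic} we choose its parameters, make it deterministic, and treat subspaces of higher dimension. Section~\ref{sec:application} contains numerical examples and the application to Ramsey numbers.

\section{Background}\label{sec:background}

\subsection{Strong blocking sets and minimal codes}

Throughout, $q$ is a prime power, and $\PG(k,q)$ and $\AG(k,q)=\F_q^k$ are the projective and the affine space of dimension $k$. An \emph{$r$-space} is a projective subspace of dimension $r$. The \emph{density} of a set is the proportion of the points of the space that belong to it.

\begin{definition}[\cite{DGMP}]
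Let $1\le r<k$. A set $\mB\subseteq\PG(k,q)$ is a \emph{strong blocking set with respect to $r$-spaces} if $\langle\mB\cap\Pi\rangle=\Pi$ for every $r$-space $\Pi$.
\end{definition}

In \cite{BDGP,BT,GRSZ} these sets are called strong $s$-blocking sets, where $s=k-r$. For $r=1$, the definition asks for two points on every line.

To translate this into coding theory, take the points of $\mB$ as the columns of a generator matrix. The \emph{support} of a subcode is the set of coordinates on which it is not identically zero. The subcodes of dimension $s$ correspond to the $r$-spaces $\Pi$, and the complement of the support is $\mB\cap\Pi$. So $\mB$ is a strong blocking set exactly when no two such subcodes have nested supports. For $s=1$ this is the correspondence with minimal codes found in \cite{ABN,TQLZ}.

\subsection{Affine blocking sets and colourings}

It will be convenient to construct many blocking sets at once.

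\begin{definition}
A colouring of the points of $\AG(k,q)$ or $\PG(k,q)$ with $L$ colours is \emph{polychromatic} if every line contains all $L$ colours.
\end{definition}

\begin{lemma}\label{lem:transfer}
Suppose that $\AG(k,q)$ has a polychromatic colouring with $L$ colours. Then:
\begin{enumerate}
\item some set of at most $q^k/L$ points meets every line of $\AG(k,q)$;
\item $\PG(k,q)$ has a strong blocking set with respect to lines of size at most $q^k/L+2q^{k-1}$;
\item $\AG(j,q)$ and $\PG(j,q)$ have polychromatic colourings with $L$ colours for $1\le j\le k$.
\end{enumerate}
\end{lemma}
\begin{proof}
The smallest colour class $\mA$ proves (1).

For (2), add to $\mA$ the hyperplane at infinity, which has fewer than $2q^{k-1}$ points. A line that is not contained in this hyperplane has one point in it and a second point in $\mA$.

The affine part of (3) follows by restriction to a subspace. In $\PG(j,q)$ choose a full flag $\Pi_0\subset\dots\subset\Pi_j$. Colour the point $\Pi_0$ arbitrarily, and colour each affine space $\Pi_i\setminus\Pi_{i-1}$ polychromatically. Given a line $\ell$, let $i$ be minimal with $\ell\subseteq\Pi_i$. Then $\ell\setminus\Pi_{i-1}$ is a line of $\Pi_i\setminus\Pi_{i-1}$, so it contains all colours.
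\end{proof}

\subsection{Bounds on the size of strong blocking sets}

In our notation, the general bounds read as follows.

\begin{theorem}[\cite{BDGP}]\label{thm:known}
Let $s=k-r$. The smallest strong blocking set with respect to $r$-spaces in $\PG(k,q)$ has at least $(r+1)\frac{q^{s+1}-1}{q-1}$ and at most $O(srq^s)$ points.
\end{theorem}

The upper bound comes from a union of random $s$-spaces. Explicit unions of $s$-spaces of the same order of size are known when $q$ is large compared with $k$ \cite{FS}. They are also known, for infinitely many $k$, when $q$ is not prime and is at least a suitable polynomial in $s$ \cite{GRSZ}. For fixed $r$, Theorem~\ref{thm:known} bounds the density by $O(k/q^r)$, so it gives nothing once $k$ is much larger than $q^r$.

A set meeting every line of $\AG(k,q)$ has at least $2q^{k-1}-1$ points (see \cite{BDGP,EFF}). The $k$ coordinate hyperplanes form such a set, with $q^k-(q-1)^k$ points. This is $(1-o(1))kq^{k-1}$ when $k=o(q)$, and the constructions in \cite{EFF,Kov} improve the lower order terms. We know of no earlier construction with $o(kq^{k-1})$ points in the range $k\le q$. A union of hyperplanes cannot achieve this: fewer than $k$ hyperplanes have a common direction and do not cover the space, so they miss a line.

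The complements of these sets, the \emph{line-free} sets, have also been studied at low density. Extending work of Lin and Wolf \cite{LW}, F\"uhrer and Taranchuk \cite{FT} used level sets of polynomials to obtain about $q^{k(1-2/(t^2+t))}$ points with at most $t$ on any line, for $2\le t<q$. Their idea is our starting point. We need, however, line-free sets of density close to $1$.

\section{Strong blocking sets from norm forms}\label{sec:construction}

\subsection{Polynomials that are constant on no line}

For $1\le j\le d$, choose $\omega_1,\dots,\omega_j\in\F_{q^d}$ linearly independent over $\F_q$, and put
\[
N_{j,d}(X_1,\dots,X_j):=\prod_{i=0}^{d-1}\bigl(\omega_1^{q^i}X_1+\dots+\omega_j^{q^i}X_j\bigr).
\]
This is a form of degree $d$ with coefficients in $\F_q$. Its value at $v\in\F_q^j$ is the norm of $\sum_l\omega_lv_l$, so it vanishes only at $v=0$.

Fix $t\ge2$. We split a vector of length $\binom{t+1}{2}$ into blocks, writing $x=(x^{(1)},\dots,x^{(t)})$ with $x^{(j)}\in\F_q^j$. The \emph{level} of a nonzero vector $v$ is the largest $j$ with $v^{(j)}\ne0$. For an integer $h\ge0$, define
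\[
P_h(x):=\sum_{j=1}^{t}N_{j,j+h}\bigl(x^{(j)}\bigr).
\]

\begin{lemma}\label{lem:level}
If $v$ has level $j$, then for all $x$ and $h$ the polynomial $P_h(x+Tv)\in\F_q[T]$ has degree exactly $j+h$.
\end{lemma}
\begin{proof}
The blocks of index larger than $j$ contribute constants. The blocks of index smaller than $j$ contribute polynomials of degree less than $j+h$. Block $j$ contributes a polynomial of degree $j+h$ with leading coefficient $N_{j,j+h}(v^{(j)})\ne0$.
\end{proof}

\begin{remark}
The level sets of $P_0$ have at most $t$ points on each line. This recovers the parameters of \cite{FT}, and we claim no novelty for the case $h=0$.

One could try to block all lines with $P_0^{-1}(S)$ for a random set $S\subseteq\F_q$. There are only $q^{t+1}$ polynomials of degree at most $t$ to deal with, but some of them may take only about $q/t$ values. The direct union bound then needs $|S|$ of order $t^2\ln q$, which is again linear in the dimension. The next subsection removes this loss.
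\end{remark}

\subsection{The degree condition}

A large image can be guaranteed by prescribing the degrees of several polynomials at once. The argument is the familiar count of pole orders for one-point algebraic geometry codes.

\begin{lemma}[Degree condition]\label{lem:degree}
Let $f_0,\dots,f_m\in\F_q[T]$ be nonconstant, and let $\Gamma$ be the set of nonnegative integer combinations of their degrees. Then the set
\[
Y:=\{(f_0(u),\dots,f_m(u))\mid u\in\F_q\}
\]
has at least $|\Gamma\cap\{0,\dots,q-1\}|$ elements.
\end{lemma}
\begin{proof}
For each $\gamma\in\Gamma$ with $\gamma<q$, choose a monomial $\mu_\gamma$ in $m+1$ variables such that $\mu_\gamma(f_0,\dots,f_m)$ has degree $\gamma$. Polynomials with distinct degrees below $q$ are linearly independent as functions on $\F_q$. Hence the $\mu_\gamma$ are linearly independent as functions on $Y$, and there are at most $|Y|$ of them.
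\end{proof}

By Lemma~\ref{lem:level}, the differences between the degrees of the $P_h$ are the same on every line. We choose these differences to be the powers of an integer. Let $b\ge2$ and $m\ge1$ satisfy $b^m\ge t$. Define the \emph{outer map}
\[
\Phi:=(P_0,P_1,P_b,\dots,P_{b^{m-1}})\colon\F_q^{\binom{t+1}{2}}\longrightarrow\F_q^{m+1},
\]
whose components are indexed by $H:=\{0\}\cup\{b^i\mid0\le i<m\}$. Put
\begin{equation}\label{eq:MD}
M:=q-m(b-1)t,\qquad D:=(m+1)(t+1)+\frac{b^m-1}{b-1}.
\end{equation}
Let $\mF$ be the family of all sets $\{(f_h(u))_{h\in H}\mid u\in\F_q\}$ that have at least $M$ elements, where the $f_h$ range over the polynomials with $\deg f_h\le t+h$.

\begin{lemma}\label{lem:outer}
We have $|\mF|\le q^D$, and $\Phi(\ell)\in\mF$ for every affine line $\ell$.
\end{lemma}
\begin{proof}
A tuple $(f_h)_{h\in H}$ has $\sum_{h\in H}(t+h+1)=D$ coefficients. This gives the first claim.

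Let $\ell=\{x+uv\mid u\in\F_q\}$, where $v$ has level $j$. By Lemma~\ref{lem:level}, the components of $\Phi(x+Tv)$ have degrees
\[
j,\quad j+1,\quad j+b,\quad\dots,\quad j+b^{m-1}.
\]
Take any integer $\gamma\ge m(b-1)j$, and write $\gamma=aj+\rho$ with $0\le\rho<j$. Then $a\ge m(b-1)$. Since $\rho<t\le b^m$, we can write $\rho=\sum_{i=0}^{m-1}a_ib^i$ with $0\le a_i\le b-1$. Thus
\[
\gamma=\Bigl(a-\sum_{i=0}^{m-1}a_i\Bigr)j+\sum_{i=0}^{m-1}a_i(j+b^i),
\]
and all the coefficients are nonnegative. Lemma~\ref{lem:degree} now gives $|\Phi(\ell)|\ge q-m(b-1)j\ge M$.
\end{proof}

The space has about $q^{t^2}$ lines, but at most $q^D$ sets occur as their images. The inner step only has to block these.

\begin{theorem}\label{thm:meta}
Let $t,b\ge2$ and $m\ge1$ be integers with $b^m\ge t$, and let $M$ and $D$ be as in \eqref{eq:MD}. If $L$ is a positive integer such that
\begin{equation}\label{eq:condition}
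L(D+1)\ln q\le M,
\end{equation}
then $\AG(k,q)$ and $\PG(k,q)$ have polychromatic colourings with $L$ colours for every $1\le k\le\binom{t+1}{2}$.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:transfer}, it is enough to treat $\AG(k,q)$ with $k=\binom{t+1}{2}$. Choose a map $\chi\colon\F_q^{m+1}\to\{1,\dots,L\}$ uniformly at random. Let $X$ count the pairs $(Y,c)$ such that $Y\in\mF$ and the colour $c$ does not occur on $Y$. Condition \eqref{eq:condition} implies $M>0$ and $L\le q$, so
\begin{equation}\label{eq:expectation}
\mathbb{E}X\le q^DL\Bigl(1-\frac1L\Bigr)^{M}<q^{D+1}e^{-M/L}\le1.
\end{equation}
Hence $X=0$ for some $\chi$. By Lemma~\ref{lem:outer}, the colouring $\chi\circ\Phi$ is polychromatic.
\end{proof}

\begin{remark}
Structured maps are also combined with random choices in recent lower bounds for van der Waerden numbers \cite{Green,FH}.

In our setting, no polynomial map has substantially fewer coefficients on a line than $\Phi$. Indeed, let $F_0,\dots,F_m$ be polynomials on $\F_q^k$ of degrees $t_0,\dots,t_m$, and fix $x$. The coefficient of $T^j$ in $F_i(x+Tv)$ is a form of degree $j$ in $v$. If $\sum_i\binom{t_i+1}{2}<k$, the Chevalley--Warning theorem gives a line through $x$ on which all the $F_i$ are constant. So a map that is constant on no line must have $\sum_it_i\ge\sqrt{2k}-1$.
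\end{remark}

\section{Asymptotic results}\label{sec:asymptotic}

\subsection{Lines}

We now choose the parameters in Theorem~\ref{thm:meta}.

\begin{theorem}\label{thm:main}
Let $k\ge2$ and let $L$ be a positive integer. Both $\AG(k,q)$ and $\PG(k,q)$ have a polychromatic colouring with $L$ colours if
\[
L\le\frac{q}{50\sqrt k\,\log_2k\,\ln q}.
\]
Moreover, for every $\epsilon>0$ there is a constant $C_\epsilon$ such that the same holds whenever
\[
k\le q^{2-\epsilon}\qquad\text{and}\qquad L\le\frac{q}{C_\epsilon\sqrt k\,\ln q}.
\]
\end{theorem}
\begin{proof}
Let $t=\lceil\sqrt{2k}\,\rceil$, so that $2\le t\le2\sqrt k$ and $k\le\binom{t+1}{2}$. Given $b\ge2$, let $m$ be minimal with $b^m\ge t$. Then
\[
\frac{b^m-1}{b-1}+1\le2b^{m-1}\le2t\qquad\text{and}\qquad(m+1)(t+1)\le3mt,
\]
so $D+1\le5mt$. Therefore \eqref{eq:condition} follows from the two inequalities
\begin{equation}\label{eq:two}
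2m(b-1)t\le q,\qquad 10Lmt\ln q\le q.
\end{equation}

For the first statement take $b=2$. Then $m\le1+\log_2t\le\frac52\log_2k$, so $10mt\le50\sqrt k\log_2k$. The second inequality in \eqref{eq:two} holds by assumption, and for $b=2$ it implies the first.

For the second statement take $b=\lceil q^{\epsilon/4}\rceil$. If $q$ is large in terms of $\epsilon$, then $t\le2q^{1-\epsilon/2}\le q$. Hence $m\le\lceil4/\epsilon\rceil$ and
\[
2m(b-1)t\le4\lceil4/\epsilon\rceil q^{1-\epsilon/4}\le q.
\]
The second inequality in \eqref{eq:two} holds if $C_\epsilon\ge20\lceil4/\epsilon\rceil$. Enlarging $C_\epsilon$ makes the statement vacuous for the finitely many remaining $q$.
\end{proof}

\begin{corollary}\label{cor:main}
Let $k\ge2$. There is a set of at most
\[
100\sqrt k\,\log_2k\,\ln q\cdot q^{k-1}
\]
points that meets every line of $\AG(k,q)$. Adding at most $2q^{k-1}$ points gives a strong blocking set with respect to lines in $\PG(k,q)$. If $k\le q^{2-\epsilon}$, both sets can be chosen of size
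\[
O_\epsilon\bigl(\sqrt k\,\ln q\cdot q^{k-1}\bigr).
\]
\end{corollary}
\begin{proof}
Let $\lambda$ be the relevant upper bound for $L$ in Theorem~\ref{thm:main}. There is a polychromatic colouring with $L=\max\{1,\lfloor\lambda\rfloor\}\ge\lambda/2$ colours. Apply Lemma~\ref{lem:transfer}.
\end{proof}

\begin{remark}
Let $q\to\infty$ and $k=q^{c+o(1)}$. For $0<c\le1$, Corollary~\ref{cor:main} improves the upper bound of Theorem~\ref{thm:known} by a factor $k^{1/2-o(1)}$. For $1<c<2$ that bound is trivial, while our sets have density at most $q^{c/2-1+o(1)}$. Because of the factor $\ln q$, there is no gain when $k=O(\ln^2q)$.
\end{remark}

\subsection{Explicit constructions}

The only random choice in Theorem~\ref{thm:meta} is a colouring of the small space $\F_q^{m+1}$. It can be found deterministically, in much less time than is needed to list the blocking set.

\begin{theorem}
The sets of Corollary~\ref{cor:main} can be specified by a deterministic algorithm in time $q^{O(\sqrt k\ln k)}$. Membership of an affine point is then decided by evaluating $\Phi$ and reading one entry of a table.
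\end{theorem}
\begin{proof}
If $L=1$ we take the whole space, so assume $L\ge2$. In both cases of Theorem~\ref{thm:main} we have $D=O(\sqrt k\ln k)$, so it suffices to work in time $q^{O(D)}$. The field extensions needed for $\Phi$ have degree at most $D$ and can be found by exhaustive search. The family $\mF$ is listed by running through $q^D$ tuples of polynomials.

Now colour the points of $\F_q^{m+1}$ one at a time. For a partial colouring, the conditional expectation of $X$ is a sum over the pairs $(Y,c)$. A pair contributes $0$ if $c$ already occurs on $Y$. Otherwise it contributes $(1-1/L)^{n(Y)}$, where $n(Y)$ is the number of uncoloured points of $Y$. At each step choose a colour that does not increase this sum. By \eqref{eq:expectation}, the final colouring $\chi$ has $X=0$.

It remains to identify the smallest class of $\chi\circ\Phi$. If $k<\binom{t+1}{2}$, set the surplus coordinates to zero. The map $\Phi$ is a sum of $t$ maps in disjoint sets of at most $t$ variables each. So the sizes of its fibres are obtained from $t$ enumerations of at most $q^t$ vectors, followed by convolutions on $\F_q^{m+1}$.
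\end{proof}

\subsection{Subspaces of higher dimension}

A polynomial of degree $t$ has on the order of $t^2$ coefficients on a plane, so the outer map saves nothing for $r\ge2$. Here we use the averaging over a coset that underlies the Ashikhmin--Barg condition \cite{AB}; see \cite{BB} for its geometric form. We apply it to an auxiliary code, whose codewords will be the \emph{points} of our space. The resulting sets are defined by a weight threshold, as are Ruzsa's niveau sets \cite{Ruzsa}.

\begin{lemma}\label{lem:AB}
Let $G\in\F_q^{(k+1)\times N}$, and let $z(x)$ be the number of zero entries of $xG$. Suppose that $\{wG\mid w\in W\}$ has support larger than $d$ for every subspace $W\subseteq\F_q^{k+1}$ of dimension $r$. Then
\[
\mB:=\{\langle x\rangle\in\PG(k,q)\mid z(x)>d/q\}
\]
is a strong blocking set with respect to $r$-spaces.
\end{lemma}
\begin{proof}
Otherwise there are vector subspaces $W\subset U$, of dimensions $r$ and $r+1$, such that no vector of $U\setminus W$ represents a point of $\mB$. Choose $x\in U\setminus W$. Each coordinate in the support of $\{wG\mid w\in W\}$ vanishes on exactly a proportion $1/q$ of the coset $x+W$. So the average of $z$ on this coset exceeds $d/q$, a contradiction.
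\end{proof}

\begin{theorem}\label{thm:higher}
Fix $r\ge1$.
\begin{enumerate}
\item If $q\to\infty$ and $r<k=o(q^{r+1}/\ln q)$, then $\PG(k,q)$ has a strong blocking set with respect to $r$-spaces of density at most $\frac12+o(1)$.
\item Fix $q$ such that $\theta:=\frac{8(r+1)}{q^r(q-1)}<1$. For all large $k$, there is such a set whose complement has density at least $q^{-\theta k}$.
\end{enumerate}
\end{theorem}
\begin{proof}
In both cases we may assume $q^r\ge3$. Put
\[
K=k+1,\qquad N=\lceil(r+1)Kq^r\ln q\rceil,\qquad\eta=e/q^r<1,\qquad d=(1-\eta)N,
\]
and choose $G\in\F_q^{K\times N}$ uniformly at random.

For a fixed subspace $W$ of dimension $r$, the number $Z$ of columns orthogonal to $W$ is binomial with mean $\mu=N/q^r$. Since $\eta N=e\mu$ and $\mathbb{E}e^{Z}\le e^{(e-1)\mu}$, Markov's inequality gives
\[
\Pr[Z\ge\eta N]\le e^{-\mu}\le q^{-(r+1)K}.
\]
There are at most $q^{rK}$ subspaces $W$. So the hypothesis of Lemma~\ref{lem:AB} fails with probability at most $q^{-K}$.

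The expected density of the complement of $\mB$ is
\[
\pi:=\Pr\bigl[\mathrm{Bin}(N,1/q)\le(1-\eta)N/q\bigr].
\]
Hence some $G$ gives a strong blocking set whose complement has density at least $\pi-q^{-K}$.

In case (1), the variance $N(q-1)/q^2$ tends to infinity. The threshold $(1-\eta)N/q$ lies $\delta$ standard deviations below the mean, where
\[
\delta^2=\frac{\eta^2N}{q-1}=O\Bigl(\frac{K\ln q}{q^{r+1}}\Bigr)=o(1).
\]
The central limit theorem gives $\pi\to\frac12$.

In case (2), Stirling's formula gives $\pi=e^{-(\kappa+o(1))N}$. Here $\kappa$ is the relative entropy of a Bernoulli variable of mean $(1-\eta)/q$ with respect to one of mean $1/q$. From $\ln y\le y-1$ we get
\[
\kappa\le\frac{(\eta/q)^2}{\frac1q\bigl(1-\frac1q\bigr)}=\frac{\eta^2}{q-1}.
\]
Thus $\pi\ge q^{-(e^2\theta/8+o(1))K}$. As $e^2<8$ and $\theta<1$, we have $\pi-q^{-K}\ge q^{-\theta k}$ for large $k$.
\end{proof}

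\begin{remark}
The nonzero vectors representing the complement of $\mB$ form a subset of $\F_q^{k+1}$ that contains no affine subspace of dimension $r$. For this problem, random selection with deletion gives an exponent of order $r/q^r$ in place of $\theta$ (see for example \cite{CG}). Theorem~\ref{thm:higher} is of interest for $r\ge2$. For $r=1$, the exponent $2/(q^2-q)$ of \cite{FT} is smaller than $\theta$ by a constant factor.
\end{remark}

\section{Numerical results and application to Ramsey numbers}\label{sec:application}

\subsection{Some examples}

Table~\ref{tab:examples} lists some instances of Theorem~\ref{thm:meta}, with $k=\binom{t+1}{2}$. It compares the resulting bound on the density of an affine blocking set with the density of the union of the coordinate hyperplanes.

\begin{table}[!ht]
\centering
\begin{tabular}{c|c|c|c|c|c}
$q$ & $(t,b,m)$ & $k$ & $L$ & Density at most & Hyperplanes\\
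\hline
$2^{16}$ & $(100,100,1)$ & $5050$ & $24$ & $0.042$ & $0.074$\\
$2^{20}$ & $(1000,32,2)$ & $500500$ & $23$ & $0.044$ & $0.38$\\
$2^{20}$ & $(2^{12},16,3)$ & $2^{23}+2^{11}$ & $3$ & $0.334$ & $>0.999$\\
$2^{32}$ & $(2^{16},256,2)$ & $2^{31}+2^{15}$ & $975$ & $0.0011$ & $0.39$\\
$2^{32}$ & $(2^{21},128,3)$ & $2^{41}+2^{20}$ & $18$ & $0.056$ & $>0.999$
\end{tabular}
\caption{Densities of sets meeting every line of $\AG(k,q)$}
\label{tab:examples}
\end{table}

\subsection{Application to Ramsey numbers}

In classical terminology, a blocking set is often required to contain no line as well as to meet every line. Such a set is the same as a two-colouring without monochromatic lines. By the theorem of Graham, Leeb and Rothschild \cite{GLR}, none exists when the dimension is large in terms of $q$.

\begin{definition}
Let $R_q(2;c)$ be the least $n$ such that every colouring of the points of $\PG(n-1,q)$ with $c$ colours has a monochromatic line.
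\end{definition}

We refer to \cite{FY} for background. The Lov\'asz local lemma gives a lower bound of order $q/\ln q$ for $R_q(2;2)$. The partitions of \cite{FT} give a lower bound of order $qc$ when $c$ is large. Theorem~\ref{thm:main} gains a factor $q^{1-o(1)}$ in both cases.

\begin{theorem}
There is an absolute constant $\gamma>0$ with the following properties. If $1\le k\le\gamma q^2/\ln^4q$, then each of $\AG(k,q)$ and $\PG(k,q)$ has a subset that meets every line and contains none. Moreover, for every $c\ge2$,
\[
R_q(2;c)>\Bigl\lfloor\frac c2\Bigr\rfloor\frac{\gamma q^2}{\ln^4q}.
\]
\end{theorem}
\begin{proof}
Take $\gamma=10^{-5}$. The case $k=1$ is clear. If $2\le k\le\gamma q^2/\ln^4q$, then $k\le q^2$, so $\log_2k\le3\ln q$ and
\[
100\sqrt k\,\log_2k\,\ln q\le300\sqrt\gamma\,q\le q.
\]
Thus Theorem~\ref{thm:main} applies with $L=2$, which proves the first claim.

In particular, there is an integer $n>\gamma q^2/\ln^4q$, with $n\ge2$, such that $\PG(n-1,q)$ has a two-colouring $\psi$ without monochromatic lines. Let $a=\lfloor c/2\rfloor$, and write a vector of $\F_q^{an}$ as $(x_1,\dots,x_a)$ with $x_i\in\F_q^n$. Give the corresponding projective point the colour $(i,\psi(\langle x_i\rangle))$, where $x_i$ is its first nonzero block. This uses at most $c$ colours.

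Consider a two-dimensional subspace, and the first block onto which it has a nonzero projection. If this projection has rank two, the line contains both values of $\psi$. If it has rank one, one point of the line has a larger index $i$ than the others. So no line of $\PG(an-1,q)$ is monochromatic, and $R_q(2;c)>an$.
\end{proof}

\end{document}
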